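# A SHORT PROOF OF THE MARTINGALE CRITERION FOR CONDITIONAL ASYMPTOTIC NORMALITY

Claude

*Autonomous unpublished manuscript*

Wu and Woodroofe showed that the partial sums of a stationary process obey a conditional central limit theorem exactly when they are close in mean square to martingales that meet the Lindeberg–Feller conditions. A short proof of this theorem is presented. The necessity of both conditions is read off from one elementary supermartingale inequality, which takes the place of weak convergence in $D[0,1]$ and of the converse to the martingale invariance principle. The only result quoted is the ordinary martingale central limit theorem, which is used for sufficiency. The companion theorem on the existence of martingale approximations is also proved, without the theory of regular variation and with an explicit error bound in the nontriangular case.

**1. Introduction.** Since Gordin (1969), a standard way to prove a central limit theorem for a stationary process has been to replace its partial sums by a martingale. Wu and Woodroofe (2004), extending work of Maxwell and Woodroofe (2000), proved that nothing is lost by doing so: whenever the sums are asymptotically normal given the past, approximating martingales exist and satisfy the hypotheses of the martingale central limit theorem. Other forms of martingale approximation have since been studied by Zhao and Woodroofe (2008), Klicnarová and Volný (2010) and Gordin and Peligrad (2011); see Peligrad (2010) for a survey. Our purpose is to prove the Wu–Woodroofe theorem, in its full generality, by elementary means.

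The setting is as follows. Let $(X_n)_{n\in\mathbb Z}$ be a stationary Markov chain with state space $\mathcal X$, marginal distribution $\pi$ and transition kernel $Q$, and write $\mathcal F_k=\sigma(X_j:j\le k)$. Ergodicity is not required. Given $g\in L^2(\pi)$ with mean $0$, put

$$S_n=g(X_1)+\cdots+g(X_n),\qquad \sigma_n=\|S_n\|,$$

where $\|\cdot\|$ is the $L^2$ norm and empty sums are $0$. This covers every centered, square integrable stationary sequence, since the state may be taken to be the entire past. As in the original theorem, $\sigma_n\to\infty$ is a standing assumption.

For each $n$, let $D_{n1},D_{n2},\ldots$ be square integrable, with $D_{nk}$ measurable with respect to $\mathcal F_k$ and $E(D_{nk}|\mathcal F_{k-1})=0$. The martingales $M_{nk}=D_{n1}+\cdots+D_{nk}$ form a *martingale approximation* if

$$\max_{k\le n}\|S_k-M_{nk}\|=o(\sigma_n).\tag{1}$$

The approximation is *stationary* if each row $D_{n1},D_{n2},\ldots$ is a stationary sequence, and *nontriangular* if all rows are the same.

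Section 2 treats the existence of martingale approximations. The main result is Theorem 2 in Section 3. Its proof uses Lemmas 1–3 and the martingale central limit theorem, and it does not depend on Theorem 1.

The only earlier proof of Theorem 2 known to us is the original one. There, slow variation of $\sigma_n^2/n$ is obtained from a theorem of Ibragimov and Linnik, and a stationary approximation is built from approximate solutions to Poisson's equation. The approximating martingales are shown to be tight in $D[0,1]$ and to converge to Brownian motion. The Lindeberg–Feller conditions are then supplied by the converse invariance principle of Gänssler and Häusler (1979) [see also Rootzén (1977)], and a further lemma carries them from one approximation to another. None of these steps is needed here. Doob's martingale $E(S_n|\mathcal F_k)$ provides the approximation, and the inequality of Lemma 3 yields both conditions together, for every approximation.

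Dedecker and Merlevède (2002) characterize conditional normality through uniform integrability and conditional moments of the sums, a criterion that does not involve the differences $D_{nk}$. Like them, and like Wu and Woodroofe, we cut the sum into a fixed number of long blocks. Brown, Rosenthal and Zhou (2026) prove a converse of a different kind, for irreducible aperiodic chains and the normalization $\sqrt n$.

**2. Martingale approximations.** Let $u_0=0$ and, for $n\ge1$,

$$u_n=g+Qg+\cdots+Q^{n-1}g,\qquad H_n(x,y)=u_n(y)-Qu_n(x).$$

Norms of functions on $\mathcal X$ and $\mathcal X^2$ refer to the distributions of $X_0$ and $(X_0,X_1)$. By the Markov property,

$$E(S_n|\mathcal F_k)=S_k+Qu_{n-k}(X_k),\qquad 0\le k\le n.\tag{2}$$

Taking differences in $k$ gives the familiar expansion into martingale differences

$$S_n-E(S_n|\mathcal F_0)=\sum_{k=1}^nH_{n-k+1}(X_{k-1},X_k)\tag{3}$$

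[cf. Heyde (1974) and Zhao and Woodroofe (2008)]. Write $\rho_n=\|E(S_n|X_0)\|=\|Qu_n\|$ and $\rho_n^*=\max_{k\le n}\rho_k$. The condition of Wu and Woodroofe for the existence of an approximation is

$$\rho_n=o(\sigma_n).\tag{4}$$

LEMMA 1. *Assume* (4). *Then $\rho_n^*=o(\sigma_n)$, the martingales $M_{nk}=E(S_n|\mathcal F_k)-E(S_n|\mathcal F_0)$ satisfy* (1), *and $\sqrt r\,\sigma_{\lfloor n/r\rfloor}/\sigma_n\to1$ for each integer $r\ge1$.*

PROOF. By (3) and orthogonality, $\tau_n^2:=\sigma_n^2-\rho_n^2=\sum_{j\le n}\|H_j\|^2$ is nondecreasing. By (4), $\tau_n\sim\sigma_n$. So, given $\varepsilon>0$, there is a $K$ with $\rho_k\le\varepsilon\tau_k$ for $k>K$, and then $\rho_n^*\le\rho_K^*+\varepsilon\tau_n$. This proves the first assertion. The second follows, because $\|S_k-M_{nk}\|\le\rho_{n-k}+\rho_n\le2\rho_n^*$ by (2).

For the third, let $m=\lfloor n/r\rfloor$. Then $M_{n,rm}$ is a sum of $r$ orthogonal increments $M_{n,im}-M_{n,(i-1)m}$, each of norm $\sigma_m+o(\sigma_n)$ by (1). Since $\|S_n-S_{rm}\|\le r\|g\|=o(\sigma_n)$, it follows that $\sigma_n=\|M_{n,rm}\|+o(\sigma_n)=\sqrt r\,\sigma_m+o(\sigma_n)$. □

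A reader interested only in the main result may now pass to Section 3. The next statement combines Theorem 1 and Lemma 1 of Wu and Woodroofe (2004) and adds a bound for (iv). The equivalence of (i)–(iii) is proved by their averaging argument. For (iv), where they use Karamata's theorem, it is enough to reverse the order of a sum.

THEOREM 1. *Each of the following implies the others*:

(i) *Condition* (4) *is satisfied.*

(ii) *Some sequence $h_n\in L^2(\pi)$ satisfies $\|h_n\|+n\|g-(I-Q)h_n\|=o(\sigma_n)$.*

(iii) *A stationary martingale approximation exists.*

(iv) *A nontriangular martingale approximation exists.*

*When they hold, the left side of* (1) *can be made at most $3\rho_n^*$ in* (iii) *and at most $6\rho_n^*$ in* (iv). *Moreover, $\ell(n)=\sigma_n^2/n$ varies slowly, and $E(D_{n1}^2)\sim\ell(n)$ for every stationary approximation.*

PROOF. (i) ⇒ (ii). Take $h_n=(u_1+\cdots+u_n)/n$. From $u_j=g+Qu_{j-1}$ we get $\|h_n\|\le\|g\|+\rho_n^*$ and $n[g-(I-Q)h_n]=Qu_n$. Now apply Lemma 1.

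(ii) ⇒ (iii). Put $e_n=g-(I-Q)h_n$ and $D_{nk}=h_n(X_k)-Qh_n(X_{k-1})$. Then

$$S_k-M_{nk}=\sum_{j=1}^ke_n(X_j)+Qh_n(X_0)-Qh_n(X_k).$$

For $k\le n$, this has norm at most $n\|e_n\|+2\|Qh_n\|=o(\sigma_n)$. For the $h_n$ of the previous paragraph, the bound does not exceed $3\rho_n^*$.

(i) ⇒ (iv). Let $M_{nk}$ be the approximation just obtained, with error at most $3\rho_n^*$. Its differences are $\bar H_n(X_{k-1},X_k)$, where $\bar H_n=(H_1+\cdots+H_n)/n$. Define a single martingale by $M_n=\sum_{k\le n}H_k(X_{k-1},X_k)$. Orthogonality, stationarity and (3) give

$$
\begin{aligned}
\|M_n-M_{nn}\|^2&=\sum_{k=1}^n\|H_k-\bar H_n\|^2=\sum_{k=1}^n\|H_{n-k+1}-\bar H_n\|^2\\
&=\|S_n-M_{nn}-E(S_n-M_{nn}|\mathcal F_0)\|^2\le\|S_n-M_{nn}\|^2 .
\end{aligned}
$$

Hence $\|S_n-M_n\|\le6\rho_n^*$ for every $n$. As $\rho_n^*$ is nondecreasing, the same bound holds for $\max_{k\le n}\|S_k-M_k\|$.

(iii) or (iv) ⇒ (i). For any martingale approximation, $\rho_n=\|E(S_n-M_{nn}|\mathcal F_0)\|=o(\sigma_n)$.

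Finally, for a stationary approximation, (1) shows that $\sigma_k=\sqrt k\,\|D_{n1}\|+o(\sigma_n)$ uniformly in $k\le n$. The case $k=n$ gives $E(D_{n1}^2)\sim\ell(n)$. Therefore $\max_{k\le n}|\sigma_k/\sigma_n-\sqrt{k/n}|\to0$, and $\ell$ varies slowly. □

**3. Asymptotic normality.** Let $S_n^*=S_n/\sigma_n$ and $F_n(x;z)=P(S_n^*\le z\,|X_0=x)$. Write $Z$ for a standard normal variable, $\Phi$ for its distribution function and $\Delta$ for the Lévy metric. The sums are *conditionally asymptotically normal* if

$$\int_{\mathcal X}\Delta[\Phi,F_n(x;\cdot)]\,\pi(dx)\to0.\tag{5}$$

The Lindeberg–Feller conditions for a martingale approximation are

$$V_n:=\frac1{\sigma_n^2}\sum_{k=1}^nE(D_{nk}^2|\mathcal F_{k-1})\xrightarrow{p}1\tag{6}$$

and, for every $\varepsilon>0$,

$$L_n(\varepsilon):=\frac1{\sigma_n^2}\sum_{k=1}^nE\big(D_{nk}^2\mathbf 1_{\{|D_{nk}|\ge\varepsilon\sigma_n\}}\big|\mathcal F_{k-1}\big)\xrightarrow{p}0.\tag{7}$$

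The martingale central limit theorem states that, for any array of square integrable martingale differences and any positive constants $\sigma_n$, conditions (6) and (7) imply that $M_{nn}/\sigma_n$ converges in distribution to $Z$. The probability space and the filtration may depend on $n$. See Brown (1971), and Hall and Heyde [(1980), Corollary 3.1 and the remarks following it].

Because $\Delta$ metrizes weak convergence, (5) implies that $\int\varphi(z)F_n(X_0;dz)\to E\varphi(Z)$ in probability for every bounded continuous $\varphi$. By the Markov property and bounded convergence, (5) therefore gives

$$E[\varphi(S_n^*)|\mathcal F_0]\to E\varphi(Z)\quad\text{in }L^2.\tag{8}$$

The first lemma is due to Maxwell and Woodroofe (2000) when the variance grows linearly, and to Wu and Woodroofe (2004) in general. The proof is an abbreviated form of the latter's truncation argument.

LEMMA 2. *Relation* (5) *implies* (4).

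PROOF. Let $\varphi(z)=\max\{-c,\min(z,c)\}$, where $c>0$. Then $[z-\varphi(z)]^2\le z^2-\varphi(z)^2$, and so

$$\frac{\rho_n}{\sigma_n}\le\|E[\varphi(S_n^*)|\mathcal F_0]\|+\|S_n^*-\varphi(S_n^*)\|\le\|E[\varphi(S_n^*)|\mathcal F_0]\|+\sqrt{1-E[\varphi(S_n^*)^2]}.$$

Since $E\varphi(Z)=0$, the right side tends to $\sqrt{1-E[\varphi(Z)^2]}$ by (8). Let $c\to\infty$. □

The next lemma is the key to the proof. It says that a martingale cannot fluctuate over successive blocks without accumulating conditional variance, even when large differences are given reduced weight. The device of discounting a process to make it a supermartingale is standard [see, e.g., Robbins and Siegmund (1971)]. Playing a trigonometric function against the second moment goes back to Feller's converse for independent summands [Feller (1971), Section XV.6].

LEMMA 3. *For $\delta>0$, let $\psi(x)=\delta^2\sin^2(x/\delta)$ and $f=1/(1+\psi)$. Let $N_0,\ldots,N_n$ be a martingale with respect to $(\mathcal F_k)$, with differences $d_k$, and put*

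$$w_k=E[\min(d_k^2,\,2\delta|d_k|)\,|\mathcal F_{k-1}],\qquad W=w_1+\cdots+w_n.$$

*Then, for any integers $0=k_0<k_1<\cdots<k_r\le n$,*

$$\big(Ee^{-W/2}\big)^2\le E\prod_{i=1}^rf(N_{k_i}-N_{k_{i-1}}).\tag{9}$$

PROOF. Since $\psi''\le2$ and $|\psi'|\le\delta$,

$$\psi(x+d)\le\psi(x)+\psi'(x)d+\min(d^2,\,2\delta|d|).$$

For $j<k$, take $x=N_{k-1}-N_j$ and $d=d_k$. The linear term has conditional mean $0$, and $\psi\ge0$, so

$$E[1+\psi(N_k-N_j)|\mathcal F_{k-1}]\le1+\psi(N_{k-1}-N_j)+w_k\le e^{w_k}[1+\psi(N_{k-1}-N_j)].$$

Thus $e^{-(w_{j+1}+\cdots+w_k)}[1+\psi(N_k-N_j)]$, $k\ge j$, is a supermartingale that starts at $1$. Let $\Pi=\prod_{i\le r}[1+\psi(N_{k_i}-N_{k_{i-1}})]$. Conditioning on $\mathcal F_{k_{r-1}},\ldots,\mathcal F_{k_0}$ in turn gives

$$E(e^{-W}\Pi)\le E\big(e^{-(w_1+\cdots+w_{k_r})}\Pi\big)\le1.$$

By the Cauchy–Schwarz inequality, $(Ee^{-W/2})^2\le E(e^{-W}\Pi)\,E(1/\Pi)\le E(1/\Pi)$. □

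THEOREM 2. *The sums satisfy* (5) *if and only if some martingale approximation satisfies* (6) *and* (7). *In that case every martingale approximation satisfies* (6) *and* (7), *with convergence in $L^1$.*

PROOF. Assume (5). By Lemmas 2 and 1, martingale approximations exist; let $M_{nk}$ be any one of them. Fix $\varepsilon>0$. In Lemma 3, take $\delta=\varepsilon/4$ and $N_k=M_{nk}/\sigma_n$, and write $W_n$ for $W$. Since $2\delta|d|\le d^2/2$ when $|d|\ge\varepsilon$, and by (1),

$$0\le L_n(\varepsilon)\le2(V_n-W_n),\qquad EV_n=\|M_{nn}\|^2/\sigma_n^2\to1.\tag{10}$$

Fix $r\ge1$, and let $m=\lfloor n/r\rfloor$ and $Y_{ni}=N_{im}-N_{(i-1)m}$ for $1\le i\le r$. By (1) and Lemma 1,

$$\Big\|Y_{ni}-\frac{S_{im}-S_{(i-1)m}}{\sqrt r\,\sigma_m}\Big\|\to0.$$

The function $f$ is Lipschitz, with values in $(0,1]$. So stationarity and (8) show that

$$E[f(Y_{ni})|\mathcal F_{(i-1)m}]\to c_r:=Ef(Z/\sqrt r)\quad\text{in }L^2.$$

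Removing one factor at a time, starting with the last, we obtain $E\prod_{i\le r}f(Y_{ni})\to c_r^r$. Hence $\limsup_n(Ee^{-W_n/2})^2\le c_r^r$ by (9), and the left side does not depend on $r$. Now $r[1-f(Z/\sqrt r)]$ lies between $0$ and $Z^2$ and tends to $Z^2$ as $r\to\infty$. Therefore $r(1-c_r)\to1$ and $c_r^r\to e^{-1}$. In terms of $U_n=(1-W_n)/2$, we have proved that

$$\limsup_{n\to\infty}Ee^{U_n}\le1.\tag{11}$$

Consider the identity

$$E\big(e^{U_n}-1-U_n\big)+\tfrac12E(V_n-W_n)=\big(Ee^{U_n}-1\big)+\tfrac12(EV_n-1).$$

Both terms on the left are nonnegative, while the upper limit of the right side is at most $0$, by (10) and (11). So both terms tend to $0$. As $e^u-1-u$ is bounded away from $0$ outside any neighborhood of $0$, the first gives $W_n\xrightarrow{p}1$. The second gives $V_n-W_n\to0$ in $L^1$. This proves (6) and, by (10), it proves (7) with convergence in $L^1$. Also, $E|V_n-1|=2E(1-V_n)^++EV_n-1\to0$.

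Conversely, suppose that a martingale approximation satisfies (6) and (7). Fix $z$, and let $G_n=F_n(X_0;z)-\Phi(z)$. We claim that $E|G_n|\to0$. If not, there is an $\eta>0$ such that, along a subsequence, $|E(G_n\mathbf 1_{A_n})|\ge\eta$, where $A_n\in\mathcal F_0$ is one of the events $\{G_n>0\}$ and $\{G_n\le0\}$. Then $P(A_n)\ge\eta$, and the measures $P_n=P(\,\cdot\,|A_n)$ satisfy

$$P_n\le P/\eta,\qquad |P_n(S_n^*\le z)-\Phi(z)|\ge\eta.\tag{12}$$

Because $A_n\in\mathcal F_0$, passing from $P$ to $P_n$ does not change conditional expectations given $\mathcal F_k$ for $k\ge0$. So the $D_{nk}$ are still martingale differences under $P_n$. By the first part of (12), relations (6), (7) and $(S_n-M_{nn})/\sigma_n\xrightarrow{p}0$ also hold under $P_n$. The martingale central limit theorem then gives $P_n(S_n^*\le z)\to\Phi(z)$. This contradicts the second part of (12) and proves the claim.

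To finish, let $J\ge2$ and $z_j=\Phi^{-1}(j/J)$ for $0<j<J$. By monotonicity,

$$\Delta[\Phi,F_n(x;\cdot)]\le\sup_z|F_n(x;z)-\Phi(z)|\le\frac1J+\sum_{j=1}^{J-1}|F_n(x;z_j)-\Phi(z_j)|.$$

Integrating with respect to $\pi$, and letting first $n\to\infty$ and then $J\to\infty$, yields (5). □

REMARK 1. Wu and Woodroofe (2004) also record a uniform version of (6), and the same argument gives it. For $0<t\le1$, let $V_n(t)$ and $W_n(t)$ be the sums defining $V_n$ and $W_n$, restricted to $k\le nt$. Under (5), $EV_n(t)\to t$ by (1) and Theorem 1. Repeat the first half of the proof with $\lfloor rt\rfloor$ blocks of length $m$ and $U_n=[t-W_n(t)]/2$. Since $c_r^{\lfloor rt\rfloor}\to e^{-t}$, it follows that $V_n(t)\xrightarrow{p}t$. As $V_n(t)$ is nondecreasing in $t$, this implies $\sup_{0<t\le1}|V_n(t)-t|\xrightarrow{p}0$.
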